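\documentclass[notitlepage,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\delta}
\newcommand{\iy}{\infty}
\newcommand{\w}{\wedge}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\Av}{\mathsf{A}}
\newcommand{\EDF}{\mathrm{EDF}}
\newcommand{\osc}{\operatorname{osc}}

\title{Diffusion limit and optimal reneging rate\\ for the many-server queue with deadlines}
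\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A queue with $N$ servers, Poisson arrivals, and general service time and deadline distributions is studied in heavy traffic. Under the earliest-deadline-first (EDF) discipline at critical load, the scaled queue length converges to a Brownian motion with two reflecting barriers. The steady state fraction of reneging customers is then of order $1/N$, with an explicit constant. The minimal reneging rate over all non-preemptive policies is determined up to an additive $o(1)$, uniformly in the arrival rate. At critical load it is attained by EDF with a single server held in reserve when the queue is below a threshold.

\medskip
\noindent{\bf AMS subject classifications:} 60K25, 60F17, 90B22, 93E20

\medskip
\noindent{\bf Keywords:} earliest-deadline-first, least-patient-first, many-server queues, diffusion limits, reflected Brownian motion, asymptotic optimality
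\end{abstract}

\section{Introduction}

This paper determines how many customers a many-server system must lose when their deadlines are known to the scheduler, and how many it loses under the {\it earliest-deadline-first} (EDF) policy. The model is M/G/N+G. Customers arrive at rate $\la$, service times have mean $1$, and a customer who has not started service by its deadline reneges. We compute both loss rates up to $o(1)$ customers per unit time as $N\to\iy$, and prove a diffusion limit for EDF.

Under the {\it first-come first-served} (FCFS) discipline the model is well understood. Fluid limits for general service times are due to Kaspi and Ramanan \cite{KR} and, with reneging, to Kang and Ramanan \cite{KaR}. Diffusion and steady state asymptotics appear in \cite{GMR,ZM,MM12}. If the patience time has a positive density at zero, a critically loaded FCFS system loses on the order of $\sqrt N$ customers per unit time \cite{GMR,ZM}.

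Mandelbaum and Mom\v{c}ilovi\'c \cite{MM17} asked how much is gained by knowing individual deadlines, and compared EDF with FCFS through a fluid model. Atar, Biswas and Kaspi \cite{ABK} proved a law of large numbers for the many-server EDF queue, using the measure-valued Skorohod map of \cite{ABKR}. To the best of our knowledge, no limit theorem at a finer scale is available for this queue. A finer scale is needed to answer the question at critical load, where the reneging rate is $o(N)$ under both policies.

For a single server, Doytchinov, Lehoczky and Shreve \cite{DLS} identified the heavy traffic profile of the lead times. Kruk, Lehoczky, Ramanan and Shreve \cite{KLRS} showed that with reneging the workload converges to a doubly reflected Brownian motion. Their paper is the closest to our diffusion limit. It treats preemptive service, with patience times bounded away from zero and infinity. It measures lost work, and for the number of lost customers it offers a heuristic. Exact optimality properties of EDF are known for certain single-server models \cite{PTW,KLRS} and for exponential servers \cite{PT}. Policies with inserted idle times were already considered in \cite{PTW}. We are not aware of an earlier determination of the optimal many-server reneging rate, even for exponential service.

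Our results involve three parameters: the mean patience time $m$, the density $\theta$ of the patience time at zero, and the second moment $\sigma^2$ of the service time. Let $\beta=N-\la$. We show that whenever $\la/N\to1$, the steady state reneging rate under EDF is
\begin{equation}\label{i1}
\theta\,\p(\text{all servers are busy})+\frac{\beta+\theta}{e^{2m(\beta+\theta)/\sigma^2}-1}+o(1).
\end{equation}
When $\beta$ converges, the probability above tends to $1$. The queue length, with space and time both scaled by $N$, then converges to a Brownian motion on $[0,m]$ with drift $-(\beta+\theta)$. The terms involving $\theta$ have no counterpart in \cite{KLRS}. They come from customers whose patience, of order $1/N$, runs out before any server becomes free.

The main result is that the smallest reneging rate achievable by any non-preemptive policy is $J+o(1)$, uniformly in $\la\in(0,\iy)$, where $J$ solves
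\begin{equation}\label{i2}
\int_0^1\frac{dy}{J+\beta y-\min\{y,\theta(1-y)\}}=\frac{2m}{\sigma^2}.
\end{equation}
For convergent $\beta$, EDF is asymptotically optimal among non-idling policies. It is asymptotically optimal among all policies if and only if $\theta=0$. In general the optimum is attained by EDF modified so that, while the queue is short, exactly one server is kept free for customers about to renege.

As an example, take $\la=N$ and unit mean exponential service and patience times. The reneging rate is asymptotic to $\sqrt{N/2\pi}$ under FCFS. It converges to $e/(e-1)\approx1.58$ under EDF, and the optimal rate converges to $1/(2-2e^{-1/2})\approx1.27$. The price of this gain is a queue of order $N$, in which the patient customers wait for times of order $1$.

There are three difficulties. First, the service pool has an infinite-dimensional state, which must be controlled over arbitrarily long times. The long-time results for the fluid equations with reneging in \cite{AKKR} concern FCFS and restrict the hazard rate. We show instead that the critical fluid equation has only one solution defined on the whole time axis, regardless of how customers renege. Second, of about $N$ arrivals per unit time, the $O(1)$ that are lost must be counted exactly. We show that under EDF nearly all losses are of two kinds, matching the two terms of \eqref{i1}. Third, the lower bound must cover all policies. It is obtained, together with the upper bounds, from an approximate It\^o formula for a modified workload.

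Several ingredients have precedents. The description of the service pool by a convolution is from \cite{KR}, and the lead time profile is that of \cite{DLS}. The use of test functions to study stationary behavior is in the spirit of \cite{BDM}. Equation \eqref{i2} comes from an ergodic drift control problem on an interval, of the type solved in \cite{AHS}. Reserving idle servers for a priority class is a known device \cite{GAM}. Unlike \cite{ABK}, we treat only Poisson arrivals with a constant rate.

The paper is organized as follows. Section \ref{s2} presents the model and some elementary bounds, and Section \ref{s3} states the results. Section \ref{s4} shows that the service pool stays near equilibrium. Section \ref{s5} analyzes the reneging process, and Section \ref{s6} completes the proofs.

\medskip
\noindent{\bf Notation.} We write $x\w y=\min(x,y)$, $x^\pm=\max(\pm x,0)$ and $\langle f,\nu\rangle=\int f\,d\nu$. Convolution on $\R$ is denoted by $*$, and functions on $\R_+$ are extended by zero when convolved. The oscillation of $f$ over an interval $\Delta$ is $\osc_\Delta f$, and $\Rightarrow$ denotes convergence in distribution. Dependence on $N$ is usually suppressed, and $o(1)$ refers to $N\to\iy$. The letter $C$ denotes constants that do not depend on $N$, on time, or on the small parameter $\del$ introduced in Section \ref{s43}. Events $A_t=A^N_t$ hold {\it with overwhelming probability} (w.o.p.) if $\sup_t\p(A_t^c)=O(N^{-k})$ for every $k$. By a union bound, such events hold simultaneously at polynomially many times.

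\section{Model and state dynamics}\label{s2}

\subsection{Model description}

The $N$-th system has $N$ identical servers and an unlimited buffer, and starts empty. Customers arrive at the points $a_j$ of a Poisson process of rate $\la=\la_N$. We set $\beta_N=N-\la$. Customer $j$ has patience time $r_j$ and deadline $u_j=a_j+r_j$. The $r_j$ are i.i.d.\ with law $\pi$ on $(0,\iy)$ and finite mean $m$. Put
\[
F(x)=\pi[0,x),\qquad H(x)=\int_x^\iy(1-F(y))\,dy .
\]
A customer may be admitted into service at any time in $[a_j,u_j]$ at which a server is idle. If it is not admitted, it is lost at time $u_j$. Service is never interrupted.

The $i$-th admission occurs at time $\gamma_i$, and the corresponding service time is $v_i$. The $v_i$ are i.i.d.\ copies of a variable $v$ with distribution function $G$ and density $g$. We write $\bar G=1-G$ on $\R_+$ and assume
\[
\E v=1,\qquad \sigma^2:=\E v^2<\iy .
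\]
The arrival times, patience times and service times are mutually independent. The laws $\pi$ and $G$ do not depend on $N$. Simultaneous events are processed one at a time, with arrivals and departures first, then admissions, then losses.

Let $\calF_t$ be generated by the arrival times and deadlines of the customers who have arrived by $t$, the service completions up to $t$, and an independent randomization variable $\xi$. A {\it policy} is a measurable rule for admitting customers whose decisions up to time $t$ depend only on this information. Thus deadlines are known upon arrival, and service times only upon completion. Let $\calG_i$ be generated by $\xi$, all the pairs $(a_j,u_j)$, and $v_1,\dots,v_i$. Every policy has the following properties.
\begin{itemize}
\item[(P1)] The time $\gamma_i$, and the evolution of the system before the $i$-th admission, are $\calG_{i-1}$-measurable.
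\item[(P2)] Given $\calF_t$, the service times of the customers in service are independent. Each is distributed as $v$ conditioned to exceed the customer's age $t-\gamma_i$.
\end{itemize}
Property (P2) holds because changing these service times to any other values exceeding the ages leaves the history up to $t$ unchanged.

Let $E_t,K_t,D_t,R_t$ count the arrivals, admissions, departures from service and losses in $[0,t]$; they vanish for $t\le0$. Let $B=K-D$ and $I=N-B$ be the numbers of busy and idle servers, and let $Q=E-K-R$ be the queue length. The measure $\calQ_t$ has a unit atom at the deadline of each waiting customer, and $\nu_t$ has a unit atom at the age of each customer in service. A policy is {\it non-idling} if $Q_tI_t=0$ for all $t$.

\begin{definition}
Let $b\in[0,m)$. The policy $\EDF_b$ admits the waiting customer with the earliest deadline whenever one of the following holds: at least two servers are idle; one server is idle and $Q>bN$; one server is idle and this customer has reached its deadline.
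\end{definition}

Thus $\EDF_0$ is the usual non-idling EDF policy. Under $\EDF_b$,
\begin{equation}\label{near}
Q_t>0\ \text{ implies }\ I_t\le1,\qquad Q_t>bN\ \text{ implies }\ I_t=0 .
\end{equation}
The reneging rate of a policy $P$ and the optimal reneging rate are
\[
J^N(P)=\limsup_{T\to\iy}\frac{\E R_T}{T},\qquad V(N,\la)=\inf_PJ^N(P).
\]
The fraction of customers lost is $J^N(P)/\la$.

Under EDF the system regenerates whenever it empties. The cycles have finite mean, by comparison with an infinite-server queue with holding times $r+v$. Hence there is a steady state and long-run averages converge. We denote by $\omega_N$ the steady state probability under EDF that all servers are busy.

\subsection{Elementary bounds and the balance equation}

The bounds in this subsection hold for every sequence of policies. Let $c=\log(1+\frac12\E[v\w1])$.

\begin{lemma}\label{basic}
\begin{enumerate}
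\item Let $\Delta$ be an interval of length $\ell\ge1$, let $A$ be a Borel set, and let $M=\#\{i:\gamma_i\in\Delta,\ v_i\in A\}$. Then $\E e^{cM}\le e^{2N\ell\,\p(v\in A)}$. In particular, $\E M\le\frac2cN\ell\,\p(v\in A)$.
\item If $w_n\ge0$ is summable, then w.o.p.\ $\sum_{n\ge0}w_n(K_{t-n}-K_{t-n-1})\le\frac3cN\sum_nw_n$.
\item Let $f\ge0$ be bounded and measurable. Suppose that $\bar f(a)=\E f(a,v)$ is dominated by a bounded, nonincreasing, integrable function on $\R_+$. Then for each $\eps>0$, w.o.p.,
\[
\Big|\sum_{\gamma_i\le t}\big(f(t-\gamma_i,v_i)-\bar f(t-\gamma_i)\big)\Big|\le\eps N .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha=\p(v\in A)$. Since $e^{-x}\le1-x/2$ on $[0,1]$,
\[
\E e^{c\ind_A(v)-\alpha(v\w1)}\le1-\tfrac\alpha2\E[v\w1]+(e^c-1)\alpha=1 .
\]
By (P1), the partial products of $\exp\{\ind_\Delta(\gamma_i)(c\ind_A(v_i)-\alpha(v_i\w1))\}$ form a supermartingale. As there are $N$ servers, $\sum_{\gamma_i\in\Delta}v_i\w1\le N(\ell+1)\le2N\ell$. This proves part 1.

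In part 2 we may take $\sum w_n=1$. By Jensen's inequality the weighted sum $X$ satisfies $\E e^{cX}\le e^{2N}$, so $\p(X>3N/c)\le e^{-N}$.

In part 3 the summands are bounded martingale differences for $(\calG_i)$. By part 2, their conditional variances add up to $O(N)$ w.o.p. Freedman's inequality \cite{Fr} says that a martingale with increments bounded by $a$ exceeds $x$, while its conditional variances sum to at most $y$, with probability at most $e^{-x^2/(2y+2ax)}$. The claim follows.
\end{proof}

\begin{lemma}\label{arr}
Let $\la/N\to1$ and $\eps,L>0$. Then w.o.p., for all intervals $A\subset(-\iy,t+L]$ and $A'\subset[t-L,\iy)$, the number of $j$ with $(a_j,u_j)\in A\times A'$ is within $\eps N$ of its mean. Consequently, w.o.p.,
\begin{equation}\label{cap}
\calQ_u(u+y,\iy)\le N(H(y)+\eps),\qquad u\in[t,t+1],\ y\ge0,
\end{equation}
and in particular $Q_u\le N(m+\eps)$.
\end{lemma}

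\begin{proof}
The points $(a_j,u_j)$ form a Poisson process. On the given quadrant its intensity has mass at most $\la(m+2L)$ and atomless marginals. Cut the quadrant in each direction into a bounded number of strips of mass at most $\eps N/10$. Apply Chernoff's bound to the rectangles of this grid, and bracket an arbitrary rectangle between two of them. For \eqref{cap}, the mean number of $j$ with $a_j\le u$ and $u_j>u+y$ is at most $\la H(y)$.
\end{proof}

Let $U_t=\sum_{\gamma_i\le t}(\gamma_i+v_i-t)^+$ be the residual work in the service pool. Then
\begin{equation}\label{bal}
Q_t+U_t=(E_t-\la t)+\sum_{i\le K_t}(v_i-1)-\beta_Nt+\int_0^tI_s\,ds-R_t .
\end{equation}
By (P1) and Lemma \ref{basic}(1), the sum has mean zero, and
\begin{equation}\label{mom}
\E U_t\le\frac{2N}c\sum_{n\ge0}\E(v-n)^+\le CN,\qquad \E Q_t\le\la m .
\end{equation}
In particular, $V(N,\la)\ge(\la-N)^+$.

\section{Main results}\label{s3}

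\subsection{Assumptions}

The following two assumptions hold in the rest of the paper.

\begin{assumption}\label{A1}
The density $g$ is bounded below by a positive constant on some nonempty open interval.
\end{assumption}

\begin{assumption}\label{A2}
The limit $\theta=\lim_{x\downarrow0}F(x)/x$ exists in $[0,\iy)$.
\end{assumption}

Assumption \ref{A1} holds as soon as $g$ is positive and continuous at one point. Nothing is assumed about the hazard rate. Assumption \ref{A2} allows $\pi$ to have atoms and unbounded support.

\subsection{Limit equations and statement of results}

For $y\in[0,1]$ let
\[
\Phi_0(y)=\theta(1-y),\qquad\Phi_*(y)=y\w\theta(1-y).
\]
Let $\beta\in\R$ and $\Phi\in\{\Phi_0,\Phi_*\}$. There is a unique $J>\max_{[0,1]}(\Phi(y)-\beta y)$ such that
\begin{equation}\label{J}
\int_0^1\frac{dy}{J+\beta y-\Phi(y)}=\frac{2m}{\sigma^2},
\end{equation}
because on this range of $J$ the integral decreases continuously from $\iy$ to $0$. Denote the two solutions by $J_0(\beta)$ and $J_*(\beta)$. Separating variables, we obtain an increasing $C^1$ bijection $q:[0,m]\to[0,1]$ with
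\begin{equation}\label{ode}
\frac{\sigma^2}2q'-\beta q+\Phi(q)=J,\qquad q(0)=0,\quad q(m)=1 .
\end{equation}
When $\Phi=\Phi_*$, let $b_*=b_*(\beta)\in[0,m)$ be the point where $q=\theta/(1+\theta)$.

Informally, $q(z)$ is the number of eventual losses caused by one more customer when the queue length is $Nz$. An idle server wastes one service per unit time, at cost $q$. If no server is idle, $\theta$ customers per unit time are lost at once, at net cost $\theta(1-q)$. The function $\Phi_*$ selects the cheaper option.

Let $\Psi(x)=x/(e^{2mx/\sigma^2}-1)$, with $\Psi(0)=\sigma^2/2m$. Then $\Psi(x)+x=\Psi(-x)$, and integration gives
\[
J_0(\beta)=\theta+\Psi(\beta+\theta).
\]
Comparing integrands in \eqref{J} shows that $J_*$ is $1$-Lipschitz and strictly decreasing, that $J_*<J_0$ exactly when $\theta>0$, and that $\beta^-<J_*(\beta)\le J_0(\beta)\w\Psi(\beta-1)$. Hence
\begin{equation}\label{ends}
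\lim_{\beta\to\iy}J_*(\beta)=0,\qquad\lim_{\beta\to-\iy}(J_*(\beta)+\beta)=0 .
\end{equation}

The first result gives the steady state reneging rate of EDF throughout heavy traffic, including the Halfin--Whitt regime.

\begin{theorem}\label{T1}
If $\la/N\to1$, then
\[
J^N(\EDF)=\theta\,\omega_N+\Psi(\beta_N+\theta)+o(1).
\]
If in addition $\beta_N$ is bounded above, then $\omega_N\to1$.
\end{theorem}

The second result is the diffusion limit. Let $W$ be a standard Brownian motion independent of $Z_0\in[0,m]$. Let $(Z,\Lambda^0,\Lambda^m)$ be the unique continuous solution \cite[Chapter 2]{Har} of
\begin{equation}\label{rbm}
Z_x=Z_0+\sigma W_x-(\beta+\theta)x+\Lambda^0_x-\Lambda^m_x\in[0,m],\qquad x\ge0,
\end{equation}
where $\Lambda^0$ and $\Lambda^m$ are nondecreasing, start at $0$, and increase only when $Z=0$ and $Z=m$, respectively.

\begin{theorem}\label{T2}
Let the policy be EDF, let $\beta_N\to\beta\in\R$, and let $t_N\ge\sqrt N$. Put
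\[
\hat Q_x=N^{-1}Q_{t_N+Nx},\qquad\hat R_x=N^{-1}(R_{t_N+Nx}-R_{t_N}).
\]
\begin{enumerate}
\item If $\hat Q_0\Rightarrow Z_0$, then $(\hat Q_x,\hat R_x)_{x\ge0}\Rightarrow(Z_x,\theta x+\Lambda^m_x)_{x\ge0}$ in the $J_1$ topology.
\item If $t_N/N\to\iy$, then $\hat Q_0\Rightarrow Z_0$, where $Z_0$ has density proportional to $e^{-2(\beta+\theta)z/\sigma^2}$ on $[0,m]$.
\item For each $x$, in probability,
\[
\sup_{t\in[t_N,t_N+Nx]}\ \sup_{y\ge0}\Big|\frac1N\calQ_t(t+y,\iy)-\frac{Q_t}N\w H(y)\Big|\to0 .
\]
\end{enumerate}
\end{theorem}

Since $t_N$ may grow arbitrarily fast, Theorem \ref{T2} also describes the stationary system. The third result solves the scheduling problem.

\begin{theorem}\label{T3}
\begin{enumerate}
\item $\displaystyle\lim_{N\to\iy}\ \sup_{\la>0}\,\big|V(N,\la)-J_*(N-\la)\big|=0$.
\item If $\beta_N\to\beta\in\R$, then $J^N(\EDF_{b_*(\beta)})\to J_*(\beta)$.
\item If $\beta_N\to\beta\in\R$ and the policies $P_N$ are non-idling, then
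\[
\liminf_NJ^N(P_N)\ge J_0(\beta)=\lim_NJ^N(\EDF).
\]
\end{enumerate}
\end{theorem}

Part 1 and the monotonicity of $J_*$ determine the optimal staffing level to within one server.

\begin{corollary}
Fix $\alpha>0$, and let $N(\la)$ be the least $N$ with $V(N,\la)\le\alpha$. As $\la\to\iy$, all limit points of $N(\la)-\la$ lie in $[J_*^{-1}(\alpha),J_*^{-1}(\alpha)+1]$.
\end{corollary}

\section{Equilibrium of the service pool}\label{s4}

From here on we assume $\la/N\to1$, except in the proof of Theorem \ref{T3}(1).

\subsection{Uniqueness on the whole time axis}

In the next lemma, $k$ is a fluid admission rate and $\bar G*k$ is the fraction of busy servers.

\begin{lemma}\label{liou}
Let $k:\R\to\R_+$ satisfy $\sup_x\int_x^{x+1}k<\iy$. Suppose that $\bar G*k\le1$, and that $k=1$ a.e.\ on $\{\bar G*k<1\}$. Then $k=1$ a.e.
\end{lemma}

\begin{proof}
The function $\bar G*k$ is locally absolutely continuous with derivative $k-g*k$. Hence $k=g*k$ a.e.\ on $\{\bar G*k=1\}$. Put $w=k-1$. At almost every point either $w=0$ or $w=g*w$, so $w^\pm\le g*w^\pm$. The bounded functions $y_\pm=\bar G*w^\pm$ are therefore nonincreasing, and their derivatives $w^\pm-g*w^\pm$ are integrable on $\R$. Also $\bar G*k=1+y_+-y_-$.

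Let $x_n\to-\iy$. For $f\in L^1(\R)$ we have $\sup_x\int_x^{x+1}|f*w^\pm|\le\|f\|_1\sup_x\int_x^{x+1}|w|$. Apply this to $f=g$ and to $f=g(\cdot+\eta)-g$. By the Kolmogorov--Riesz criterion, the sequences $g*w^\pm(x_n+\cdot)$ are relatively compact in $L^1_{\rm loc}$. So, along a subsequence, $w^\pm(x_n+\cdot)\to\zeta_\pm$ in $L^1_{\rm loc}$, where $\zeta_\pm=g*\zeta_\pm$ and $\zeta_+\zeta_-=0$.

By the Choquet--Deny theorem \cite[Section XI.9]{Fel}, a bounded continuous solution of $\zeta=g*\zeta$ is constant. Applying this to mollifications of $\zeta_\pm$ shows that $\zeta_\pm$ are constants. Since $\int\bar G=1$, they equal $y_\pm(-\iy)$.

From $\bar G*k\le1$ we get $\zeta_+\le\zeta_-$, and so $\zeta_+=0$. If $\zeta_->0$, then $\bar G*k<1$ near $-\iy$. Hence $w=0$ there, which contradicts $\zeta_->0$. Thus $y_\pm(-\iy)=0$. Being nonnegative and nonincreasing, $y_\pm$ vanish identically, and $w=0$ a.e.
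\end{proof}

\subsection{The admission rate}

Call a time $t$ {\it settled} if $t\ge N^{1/4}$ and either the policy is $\EDF_b$ or
\begin{equation}\label{quiet}
\int_{t-N^{1/4}}^{t+N^{1/4}}I_s\,ds\le N^{3/4}.
\end{equation}

\begin{proposition}\label{loc}
Let $\eps,L>0$, and let $f\ge0$ be continuous with compact support in $\R_+$. Then w.o.p., if $t$ is settled,
\begin{equation}\label{lin}
\sup_{|x|\le L}|K_{t+x}-K_t-Nx|\le\eps N,\qquad\Big|\langle f,\nu_t\rangle-N\int f\bar G\Big|\le\eps N .
\end{equation}
\end{proposition}

\begin{proof}
The second bound follows from the first, used with other values of $\eps$ and $L$, and from Lemma \ref{basic}(3) applied to $f(a)\ind_{\{v>a\}}$.

Suppose the claim about the first bound is false. Then along a subsequence there are times $t=t_N$ such that, with probability at least a fixed negative power of $N$, $t$ is settled and the bound fails. For each rational $x$ and integer $n\ge1$, Lemmas \ref{basic} and \ref{arr} give, w.o.p.,
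\begin{gather}
K_{t+x+1}-K_{t+x}\le CN,\qquad\sum_{\gamma_i\le t+x-n}\bar G(t+x-\gamma_i)\le CN\sum_{l\ge n}\bar G(l),\label{c1}\\
\Big|B_{t+x}-\sum_{\gamma_i\le t+x}\bar G(t+x-\gamma_i)\Big|+|E_{t+x}-E_t-Nx|\le N/n .\label{c2}
\end{gather}
These are countably many conditions. We can therefore select one sample path for each $N$, on which $t$ is settled and the bound fails, so that each condition holds for all large $N$.

By \eqref{c1}, along a further subsequence the measures $N^{-1}dK_{t+\cdot}$ converge vaguely on $\R$ to a measure $\kappa$ whose mass on unit intervals is bounded. Recall that $D=K-B$. By \eqref{c1} and \eqref{c2}, for rational $x<x'$,
\[
N^{-1}(D_{t+x'}-D_{t+x})\to\int\big(G(x'-y)-G(x-y)\big)\kappa(dy)=\int_x^{x'}g*\kappa .
\]
By monotonicity this convergence is locally uniform.

We claim that $\kappa$ is absolutely continuous. Under $\EDF_b$, \eqref{near} shows that an increment of $K$ is at most one plus the corresponding increments of $D$ and $E$. Under \eqref{quiet}, $B_{t+\cdot}/N\to1$ in $L^1_{\rm loc}$, so the scaled increments of $K$ and $D$ have the same limit. The claim follows in both cases. Let $k$ be the density of $\kappa$.

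The scaled increments of $K$ now converge locally uniformly. Hence so does $B_{t+\cdot}/N$, and by \eqref{c1} and \eqref{c2} its limit is $\bar G*k\le1$. Under \eqref{quiet} this limit is identically $1$. Under $\EDF_b$, consider a compact interval on which it is less than $1$. For large $N$ the queue is empty on that interval, by \eqref{near}, so $k=1$ a.e.\ there. Lemma \ref{liou} gives $k=1$ a.e.\ on $\R$, contradicting the choice of the sample paths.
\end{proof}

By Assumption \ref{A1} there are $x_0<x_1<x_2$ with $g$ bounded away from zero on $[x_0,x_2]$. Apply \eqref{lin} to a nonzero $f$ supported in $[x_0,x_1]$, and use (P2). We obtain $c_0>0$ such that w.o.p., if $t$ is settled,
\begin{equation}\label{ready}
\begin{gathered}
\text{at least $c_0N$ customers in service each have $\calF_t$-conditional probability}\\
\text{at least $c_0y$ of departing in $(t,t+y]$, for all $y\le c_0$.}
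\end{gathered}
\end{equation}

\subsection{The residual work}\label{s43}

In equilibrium $U_t$ is close to $N\sigma^2/2$. Under a second moment assumption this need not hold w.o.p., so we discard a few long services. Fix a small $\del>0$. Choose $L_0=2^{k_0}\ge1$ with $(16/c+1)\E[v^2;v>L_0]<\del/2$. Choose $\eta_N\to0$ so slowly that $\eta_NN\to\iy$ and
\begin{equation}\label{eta}
N\,\E[v;\,v>\eta_NN/2]\to0 .
\end{equation}
This is possible because $\E v^2<\iy$.

For $k>k_0$, say that a service is of class $k$ if its length lies in $(2^{k-1},2^k]$, and let $\alpha_k$ be the probability of this event. Define the quota
\[
n_k=\Big(\frac2c\alpha_kN2^k+(N2^{-k})^{1/2}\Big)\ind_{\{2^k\le\eta_NN\}} .
\]
In each time block $(l2^k,(l+1)2^k]$, the class $k$ services that start after the first $\lfloor n_k\rfloor$ are called {\it exceptional}. Let $\tilde v_i=0$ if the $i$-th service is exceptional, and $\tilde v_i=v_i$ otherwise. Let $B^{\rm ex}_t$ be the number of exceptional services in progress. The {\it modified workload} is
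\[
z_t=\frac1N\Big(Q_t+\sum_{\gamma_i\le t}(\gamma_i+\tilde v_i-t)^+\Big)-\frac{\sigma^2}2 .
\]
By \eqref{mom}, $\E|z_t|\le C$.

\begin{lemma}\label{work}
\begin{enumerate}
\item $\sup_t\E B^{\rm ex}_t\to0$. Moreover, $\E\sum_{\gamma_i\in\Delta}(v_i-\tilde v_i)\le o(1)T$, uniformly over intervals $\Delta$ of length $T\ge N$.
\item W.o.p., if $t$ is settled, $\sup_{|x|\le1}|z_{t+x}-Q_{t+x}/N|\le\del$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $2^k\le\eta_NN$, and let $M$ be the number of class $k$ services starting in a given block. By Lemma \ref{basic}(1),
\[
\E(M-\lfloor n_k\rfloor)^+\le\sum_{j\ge0}e^{-c(n_k+j)}e^{2\alpha_kN2^k}\le Ce^{-c(N2^{-k})^{1/2}}=:e_k .
\]
The sum of $e_k$ over these $k$ tends to $0$, since $\eta_N\to0$. The class $k$ services in progress at a given time started in at most two blocks, and $\Delta$ meets at most $3T2^{-k}$ blocks. So these classes contribute at most $2\sum e_k$ and $3T\sum e_k$ to the two quantities in part 1. In the remaining classes $v>\eta_NN/2$. By Lemma \ref{basic}(1), they contribute at most $C$ and $CT$ times the left side of \eqref{eta}. This proves part 1.

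At any time, at most $2n_k$ non-exceptional class $k$ services are in progress. Their residual work, summed over $k>k_0$, is at most
\[
\sum_k2^{k+1}n_k\le\frac{16}cN\,\E[v^2;v>L_0]+C\sqrt{\eta_N}\,N .
\]
For the other services apply Lemma \ref{basic}(3) to $f(a,v)=(v-a)^+\ind_{\{v\le L_0\}}$. Here $\bar f$ is continuous with compact support, and $\int\bar f=\frac12\E[v^2;v\le L_0]$. By \eqref{lin}, the residual work of these services at time $t+x$ is w.o.p.\ within $\del N/8$ of $N\int\bar f$, for all $x$ in a given finite grid. Between grid points it changes by at most $N$ times the mesh plus $L_0$ times the increment of $K$. For a fine grid this is at most $\del N/8$, by \eqref{lin}. Part 2 follows from the choice of $L_0$.
\end{proof}

\section{Analysis of the reneging process}\label{s5}

Let $h=N^{-3/4}$. Call customer $j$ {\it urgent} if $r_j<h$. Urgent customers arrive at rate $\la F(h)=O(N^{1/4})$. Call an urgent customer {\it paired} if another urgent customer arrives within time $h$ of it. Paired customers arrive at mean rate at most
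\begin{equation}\label{pair}
2h(\la F(h))^2=O(N^{-1/4}).
\end{equation}
Let $\tau_t$ be the time from $t$ to the next departure if $I_t=0$, and let $\tau_t=0$ otherwise. Call customer $j$ {\it blocked} if $r_j<\tau_{a_j-}\w h$. A blocked customer is lost under every policy, and no admission occurs while it waits.

\subsection{Losses under $\EDF_b$}

\begin{proposition}\label{edf}
Let the policy be $\EDF_b$, and let $\eps>0$. For $t\ge N^{1/3}$ the following hold w.o.p.
\begin{enumerate}
\item $|\calQ_u(u+y,\iy)-Q_u\w NH(y)|\le\eps N$ for all $u\in[t,t+1]$ and $y\ge0$.
\item Suppose that a customer waits until its deadline $u\in[t,t+1]$, and that $Q_{u-}<(m-\del)N$. Then this customer is urgent. If it is lost, then it is blocked or paired.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $w\ge u$ and suppose that $\calQ_{u-}[0,w]>0$. Let $[s,u)$ be the maximal interval on which $\calQ_\cdot[0,w]>0$. Every customer admitted during $(s,u)$ has deadline at most $w$, and no such customer was waiting just before $s$. Therefore
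\begin{align}
\calQ_{u-}(w,\iy)&\ge\#\{j:s<a_j<u,\ u_j>w\},\label{e1}\\
\calQ_{u-}[0,w]+K_{u-}-K_s&\le\#\{j:s\le a_j<u,\ u_j\le w\}.\label{e2}
\end{align}
Fix $L>1$ with $H(L)<(\eps\w\del)/2$.

For part 1, the upper bound is \eqref{cap}. By right continuity, it suffices to prove the lower bound for left limits at $u\in[t,t+2]$. Take $w=u+y$. The bound is clear if $\calQ_{u-}[0,w]\le\eps N$. Otherwise \eqref{e2}, \eqref{lin} and Lemma \ref{arr} force $u-s>L$. Then \eqref{e1} gives
\[
\calQ_{u-}(w,\iy)\ge N\big(H(y)-H(y+L)-\eps/2\big)\ge N(H(y)-\eps).
\]

For part 2 take $w=u$ and put $\ell=u-s$. We show that $\ell<h$. Divide time into cells $(nh/3,(n+1)h/3]$, and note that $Nh=N^{1/4}$. By \eqref{ready}, (P2) and Chernoff's bound, there is $c_1>0$ such that w.o.p.
\begin{equation}\label{cells}
\text{every cell meeting $[t-1,t+1]$ contains at least $c_1Nh$ departures.}
\end{equation}
Choose $\ell_0\in(0,1)$ with $\pi[0,\ell_0]\le c_1/2$. Then w.o.p.\ each of these cells contains at most $c_1Nh/4$ arrivals with patience at most $\ell_0$. We exclude three ranges of $\ell$.

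\smallskip
\noindent{\bf Case 1: $\ell>L$.} By \eqref{e1} and Lemma \ref{arr}, $Q_{u-}\ge N(m-H(L)-\del/2)\ge N(m-\del)$, contrary to the hypothesis.

\smallskip
\noindent{\bf Case 2: $\ell_0\le\ell\le L$.} Let $\eta=\int_0^{\ell_0}(1-F)>0$. By Lemma \ref{arr}, the right side of \eqref{e2} is at most $N(\int_0^\ell F+\eta/3)\le N(\ell-2\eta/3)$. By \eqref{lin}, the left side is at least $N(\ell-\eta/3)$.

\smallskip
\noindent{\bf Case 3: $h\le\ell<\ell_0$.} The interval $(s,u)$ contains $n\ge1$ cells, and $[s,u]$ meets at most $n+2\le3n$ cells. So the right side of \eqref{e2} is at most $3nc_1Nh/4$. Since $I_{u-}\le1$, the left side is at least $D_{u-}-D_s-1\ge nc_1Nh-1$. For large $N$ this is impossible.

\smallskip
Thus $\ell<h$. Every customer with deadline at most $u$ who waits at some time in $[s,u]$ arrived in $[s,u]$, and so is urgent. This includes the given customer. Suppose that it is lost and not paired. Then it is the only such customer, it arrived at time $s$, and it has the earliest deadline throughout $[s,u]$. Hence there is no admission in $[s,u]$, and $I$ is nondecreasing there. As the customer is lost, $I_u=0$. So $I_{s-}=0$ and there is no departure in $[s,u]$, which means that the customer is blocked.
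\end{proof}

The next lemma shows that the reserved server is almost always available.

\begin{lemma}\label{res}
Let the policy be $\EDF_b$, and let $\del<m-b$. Then
\[
\sup_{t\ge\sqrt N}\p\big(I_t=0,\ Q_t<(b-\del)N\big)\to0 .
\]
\end{lemma}

\begin{proof}
By \eqref{lin} and Lemma \ref{arr}, w.o.p.\ the admissions and deadlines in $[t-h,t]$ number at most $\del N/2$. On the event in question, $Q$ then stays below $bN$ throughout $[t-h,t]$. By \eqref{cells} there is a departure in $(t-h,t]$. Since $I_t=0$, the last idle server was subsequently taken, necessarily by a customer who had reached its deadline. By Proposition \ref{edf}(2) this customer is urgent. The probability of an urgent arrival in $[t-2h,t]$ is $O(N^{-1/2})$.
\end{proof}

\subsection{Blocked customers}

We average over a window $(t_0,t_0+T]$, depending on $N$, in one of two settings.
\begin{itemize}
\item[(A)] The policy is $\EDF_b$, $t_0\ge\sqrt N$ and $T\ge N$.
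\item[(B)] The policies are arbitrary, $\beta_N\to\beta\in\R$, $t_0=0$, $T\ge N^2$ and $\E R_T\le CT$.
\end{itemize}
Write
\[
\Av[X]=\frac1T\,\E\int_{t_0}^{t_0+T}X_t\,dt,\qquad\varrho=\frac1T\,\E[R_{t_0+T}-R_{t_0}] .
\]
By \eqref{bal} and \eqref{mom},
\begin{equation}\label{idle}
\Av[I]=\beta_N+\varrho+O(N/T).
\end{equation}
In setting (A) all times in the window are settled. In setting (B), Markov's inequality bounds the measure of the unsettled times by $2N^{1/4}+2N^{-1/2}\int_0^TI$, and $\Av[I]\le C$. Thus in both settings
\begin{equation}\label{most}
\Av[\ind_{\{t\text{ is not settled}\}}]=O(N^{-1/2}).
\end{equation}

Blocked customers arrive with intensity $\mu_t=\la F(\tau_t\w h)$, relative to the filtration obtained by adjoining all the $v_i$ to $(\calF_t)$. Note that $\mu_t\le CN^{1/4}$. Let $S_t=\E[\mu_t\,|\,\calF_t]$.

\begin{lemma}\label{block}
In both settings $\Av[\,|S-\theta\ind_{\{I=0\}}|\,]\to0$. If $\psi$ has supremum norm and Lipschitz constant at most $C$, then
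\begin{equation}\label{blk}
\big|\Av[\psi(z)\mu]-\theta\,\Av[\psi(z)\ind_{\{I=0\}}]\big|\le C\del+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi_t(x)=\prod_a\bar G(a+x/N)/\bar G(a)$, the product being over the ages $a$ of the customers in service at $t$. By (P2) and Assumption \ref{A2},
\[
S_t=(\theta+o(1))\,\ind_{\{I_t=0\}}\int_0^{Nh}\Pi_t(x)\,dx,
\]
with a deterministic bound on the $o(1)$ term. When \eqref{ready} holds, $\Pi_t(x)\le e^{-c_0^2x}$ for $x\le Nh$. By \eqref{most}, the times at which it fails contribute $O(N^{1/4}N^{-1/2})$ to the average. So for the first claim it suffices to show that $\Av[\,|\Pi(x)-e^{-x}|\,]\to0$ for each fixed $x>0$.

Put $y=x/N$ and $f_y(a)=(G(a+y)-G(a))/(y\bar G(a))$, so that $\Pi_t(x)=\prod_a(1-yf_y(a))$. As $N\to\iy$, $f_y\bar G\to g$ in $L^1$. Given $\eps>0$, choose a continuous $f\ge0$ with compact support such that $\|f\bar G-g\|_1<\eps$. For large $N$,
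\[
\Big|\Pi_t(x)-\prod_a(1-yf(a))\Big|\le\frac xN\langle|f_y-f|,\nu_t\rangle .
\]
By (P1) and Lemma \ref{basic}(1), every measurable $\chi\ge0$ satisfies
\[
\Av[\langle\chi,\nu\rangle]=\frac1T\int\chi(a)\bar G(a)\,\E[K_{t_0+T-a}-K_{t_0-a}]\,da\le CN\int\chi\bar G .
\]
So the average of the difference above is at most $Cx\eps+o(1)$. Also,
\[
\prod_a(1-yf(a))=\exp\big(-x\langle f,\nu_t\rangle/N\big)+O(1/N).
\]
By \eqref{lin} and \eqref{most}, $\Av[\,|\langle f,\nu\rangle/N-\int f\bar G|\,]\to0$, and $|\int f\bar G-1|<\eps$. Letting $\eps\to0$ proves the first claim.

For \eqref{blk}, replace $z$ by $Q/N$. Since $Q_t$ is $\calF_t$-measurable, $\mu$ can then be replaced by $S$, and the first claim applies. By Lemma \ref{work}(2) and \eqref{most}, replacing $z$ by $Q/N$ causes an error of at most $C\del(\Av[\mu]+\theta)+O(N^{-1/4})$. Finally, $\Av[\mu]\le\theta+o(1)$.
\end{proof}

\section{Characterization of limits}\label{s6}

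\subsection{An approximate It\^o formula}

We write $\sum_{\rm lost}$ for a sum over the losses in the window, and $z^\circ$ for the value of $z$ just before the event being counted.

\begin{proposition}\label{ito}
Let $p:\R\to[0,1]$ have two bounded continuous derivatives. In both settings,
\begin{equation}\label{I}
\varrho=\Av\Big[\frac{\sigma^2}2p'(z)-\beta_Np(z)+p(z)I\Big]+\frac1T\,\E\sum_{\rm lost}\big(1-p(z^\circ)\big)+{\rm err},
\end{equation}
where
\[
|{\rm err}|\le\frac{CN}T+o(1)\Big(1+\frac{\varrho}{1+|\beta_N|}\Big).
\]
The $o(1)$ term may depend on $p$ and $\del$, but $C$ does not.
\end{proposition}

\begin{proof}
The process $Nz$ jumps by $1$ at an arrival, by $-1$ at a loss, and by $\tilde v_i-1$ at the $i$-th admission. Between jumps it has derivative $-N+I+B^{\rm ex}$. Let $\varphi'=p$. The expected increment of $N\varphi(z)/T$ over the window is at most $CN/T$ in absolute value, since $\E|z_t|\le C$. We split this increment into four parts.

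The continuous motion contributes $\Av[(I-N)p(z)]+o(1)$, by Lemma \ref{work}(1). By Taylor's formula, the arrivals contribute $\Av[\la p(z)+\frac12p'(z)]+o(1)$, and the losses contribute $-T^{-1}\E\sum_{\rm lost}p(z^\circ)+O(\varrho/N)$.

In the jumps at admissions, $\tilde v_i$ can be replaced by $v_i$ at a cost of $o(1)$, by Lemma \ref{work}(1). By (P1), $v_i$ is independent of $(\gamma_i,z^\circ)$. Since $\E v^2<\iy$,
\[
N\,\E\Big[\varphi\Big(x+\frac{v-1}N\Big)-\varphi(x)\Big]=\frac{\sigma^2-1}{2N}\,p'(x)+o(1/N)
\]
uniformly in $x$. The mean number of admissions in the window is at most $CNT$. So the admissions contribute
\begin{equation}\label{adm}
\frac{\sigma^2-1}{2}\cdot\frac1{NT}\,\E\sum_{\gamma_i\in(t_0,t_0+T]}p'(z^\circ)+o(1).
\end{equation}
Formula \eqref{I} follows once the normalized expectation in \eqref{adm} is replaced by $\Av[p'(z)]$.

To do this, let $\ell=(N/(1+|\beta_N|))^{1/2}$, so that $\ell\to\iy$ and $\ell\le\sqrt N$. Partition the window into intervals $\Delta$ with lengths in $[\ell,2\ell]$, and write $K(\Delta)$ and $R(\Delta)$ for increments. With a constant $C_p$ depending on $p$,
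\begin{equation}\label{rep}
\Big|\sum_{\gamma_i\in\Delta}p'(z^\circ)-\la\int_\Delta p'(z_t)\,dt\Big|\le C_p\big|K(\Delta)-\la|\Delta|\big|+C_p\,\ell N\osc_\Delta z .
\end{equation}
Here the oscillation includes the intermediate values at simultaneous events. From $K=E-Q-R$ and \eqref{mom},
\[
\E\big|K(\Delta)-\la|\Delta|\big|\le CN+\E R(\Delta).
\]
Apply Doob's inequality to $E_t-\la t$ and to the $(\calG_i)$-martingale with increments $(v_i-1)\ind_\Delta(\gamma_i)$. This gives
\[
N\,\E\osc_\Delta z\le C\sqrt{N\ell}+|\beta_N||\Delta|+\E\Big[R(\Delta)+\int_\Delta(I+B^{\rm ex})+\sum_{\gamma_i\in\Delta}(v_i-\tilde v_i)\Big].
\]
Take expectations in \eqref{rep}, sum over $\Delta$ and divide by $NT$. By \eqref{idle} and Lemma \ref{work}(1), the result is at most
\[
C_p\Big(\frac1\ell+\sqrt{\frac\ell N}+\frac\ell N(1+|\beta_N|+\varrho)\Big).
\]
Since $\ell(1+|\beta_N|)/N=1/\ell$, this has the required form.
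\end{proof}

\begin{lemma}\label{occ}
In either setting, if $\beta_N$ and $\varrho$ are bounded, then $\Av[\ind_{\{Q=0\}}]\to0$.
\end{lemma}

\begin{proof}
Take $p$ nondecreasing with $p'\ge1/(4\del)$ on $[-\del,\del]$. Dropping nonnegative terms in \eqref{I} gives $\Av[p'(z)]\le C+o(1)$. Hence $\Av[\ind_{\{|z|\le\del\}}]\le C\del+o(1)$. By Lemma \ref{work}(2) and \eqref{most}, the same bound holds for $\Av[\ind_{\{Q=0\}}]$, which does not depend on $\del$.
\end{proof}

\subsection{Bounds on the reneging rate}

Fix $\beta\in\R$ and $\Phi\in\{\Phi_0,\Phi_*\}$, and let $J,q$ be as in \eqref{ode}. Extend $q$ by $0$ to the left of $[0,m]$ and by $1$ to the right. Then $q$ is Lipschitz. Outside $[0,m]$ the left side of \eqref{ode} is at most $J$, because $J>\max(\Phi(y)-\beta y)$. Define $\overline p$ and $\underline p$ by convolving
\[
z\mapsto q\Big(\frac{m(z-4\del)}{m-8\del}\Big)\qquad\text{and}\qquad z\mapsto q\Big(\frac{m(z+4\del)}{m+8\del}\Big),
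\]
respectively, with a smooth probability density supported in $[-\del,\del]$. Both functions are nondecreasing, take values in $[0,1]$, have Lipschitz constant at most $C$, and are within $C\del$ of $q$. Moreover, $\overline p=0$ on $(-\iy,3\del]$ and $\overline p=1$ on $[m-3\del,\iy)$. Since $\Phi$ is Lipschitz,
\begin{align}
\tfrac{\sigma^2}2\,\overline p'-\beta\overline p+\Phi(\overline p)&\le J+C\del\quad\text{on }\R,\label{sup}\\
\tfrac{\sigma^2}2\,\underline p'-\beta\underline p+\Phi(\underline p)&\ge J-C\del\quad\text{on }[-3\del,m+3\del].\label{sub}
\end{align}

\begin{proposition}\label{low}
Let $\beta_N\to\beta\in\R$. For any policies $P_N$, $\liminf J^N(P_N)\ge J_*(\beta)$. If they are non-idling, then $\liminf J^N(P_N)\ge J_0(\beta)$.
\end{proposition}

\begin{proof}
Passing to a subsequence, we may assume that $J^N(P_N)$ converges to a finite limit. Take $t_0=0$, and $T\ge N^2$ so large that $\varrho\le J^N(P_N)+1/N$. This is setting (B). We use \eqref{I} with $p=\underline p$.

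In the sum over losses keep only the blocked customers. No admission occurs while a blocked customer $j$ waits, so at its loss
\[
z^\circ\le z_{a_j-}+(E_{a_j+h}-E_{a_j-})/N .
\]
The last term, summed over all urgent arrivals in the window, has mean $O(TN^{-1/2})$. The mean number of urgent arrivals within $h$ of the end of the window is $o(1)$. Since $p$ is nondecreasing and Lipschitz, \eqref{blk} gives
\[
\frac1T\,\E\sum_{\rm lost}\big(1-p(z^\circ)\big)\ge\Av[(1-p(z))\mu]-o(1)\ge\theta\,\Av[(1-p(z))\ind_{\{I=0\}}]-C\del-o(1).
\]
Because $I$ is a nonnegative integer, $pI+\theta(1-p)\ind_{\{I=0\}}\ge\Phi_*(p)$. Thus, with $\Phi=\Phi_*$,
\[
\varrho\ge\Av\big[\tfrac{\sigma^2}2p'(z)-\beta p(z)+\Phi(p(z))\big]-C\del-o(1).
\]
For non-idling policies $\Av[\ind_{\{I\ge1\}}]\to0$ by Lemma \ref{occ}, so the same bound holds with $\Phi=\Phi_0$ and the corresponding $\underline p$.

By \eqref{cap}, Lemma \ref{work}(2) and \eqref{most}, the mean fraction of time that $z$ spends outside $[-3\del,m+3\del]$ tends to $0$. Hence \eqref{sub} gives $\varrho\ge J-C\del-o(1)$, and $\del$ is arbitrary.
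\end{proof}

\begin{proposition}\label{up}
Consider setting (A) and fix $\beta\in\R$.
\begin{enumerate}
\item Under EDF, $\varrho\le\Psi(\beta+\theta)+\theta\,\Av[\ind_{\{I=0\}}]+(\beta-\beta_N)^++CN/T+o(1)$.
\item If $\beta_N\to\beta$ and $b=b_*(\beta)$, then $\varrho\le J_*(\beta)+CN/T+o(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use \eqref{I} with $p=\overline p$, built from $\Phi_0$ in part 1 and from $\Phi_*$ in part 2.

The number of losses in a unit interval is at most the number of deadlines in it, which is Poisson with mean at most $\la$. By the Cauchy--Schwarz inequality, the unit intervals on which Lemma \ref{work}(2) or Proposition \ref{edf}(2) fails contribute $o(1)$ to the loss term of \eqref{I}. On the other intervals, a loss with $Q_{u-}\ge(m-\del)N$ has $z^\circ\ge m-2\del$ and contributes $0$. Paired customers contribute $o(1)$, by \eqref{pair}.

Every remaining loss is of a blocked customer $j$ that is not paired. As seen in the proof of Proposition \ref{edf}, no admission and no other loss occurs while it waits. So $z^\circ\ge z_{a_j-}-h$. Urgent customers arriving in $(t_0-h,t_0]$ are negligible, and \eqref{blk} gives
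\[
\frac1T\,\E\sum_{\rm lost}\big(1-p(z^\circ)\big)\le\theta\,\Av[(1-p(z))\ind_{\{I=0\}}]+C\del+o(1).
\]
Next, w.o.p.\ $Q_t=0$ implies $z_t\le\del$, and hence $p(z_t)=0$. If $Q_t>0$, then $I_t\le1$. Also $-\beta_Np\le-\beta p+(\beta-\beta_N)^+$. Writing $p$ for $p(z)$, we obtain
\begin{equation}\label{U}
\begin{split}
\varrho\le{}&\Av\Big[\tfrac{\sigma^2}2p'-\beta p+p\,\ind_{\{I=1,\,Q>0\}}+\theta(1-p)\ind_{\{I=0\}}\Big]\\
&+(\beta-\beta_N)^++C\del+o(1)+|{\rm err}| .
\end{split}
\end{equation}
This shows first that $\varrho\le C(1+|\beta_N|)$ for large $N$, and then that $|{\rm err}|\le CN/T+o(1)$.

Under EDF the event $\{I=1,Q>0\}$ is empty, and w.o.p.\ $p=0$ when $I\ge1$. So by \eqref{sup} the average in \eqref{U} is at most $J_0(\beta)-\theta\,\Av[\ind_{\{I\ge1\}}]+C\del+o(1)$. Since $\del$ is arbitrary, this proves part 1.

For part 2, recall that $q\le\theta(1-q)$ to the left of $b$, and that the reverse inequality holds to the right. If $I=1$, then $Q\le bN$. So w.o.p.\ $z\le b+\del$, and $p\le\Phi_*(p)+C\del$. If $I=0$, then $z\ge b-2\del$ outside an event of vanishing probability, by Lemma \ref{res}. In that case $\theta(1-p)\le\Phi_*(p)+C\del$. By \eqref{sup}, the average in \eqref{U} is at most $J_*(\beta)+C\del+o(1)$.
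\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $t_0=\sqrt N$, and $T\ge N^2$ so large that $\varrho=J^N(\EDF)+o(1)$ and $\Av[\ind_{\{I=0\}}]=\omega_N+o(1)$. It suffices to treat subsequences along which $\beta_N$ converges in $[-\iy,\iy]$.

If $\beta_N\to\beta\in\R$, Propositions \ref{low} and \ref{up}(1) give $J^N(\EDF)\to J_0(\beta)$, and Lemma \ref{occ} gives $\omega_N\to1$.

If $\beta_N\to\iy$, Proposition \ref{up}(1) gives $\limsup(J^N(\EDF)-\theta\omega_N)\le\Psi(\beta+\theta)$ for every $\beta$. The right side tends to $0$ as $\beta\to\iy$. Since blocked customers are lost, Lemma \ref{block} gives $J^N(\EDF)\ge\theta\omega_N-o(1)$. As $\Psi(\beta_N+\theta)\to0$, the formula holds.

If $\beta_N\to-\iy$, then \eqref{idle} and Proposition \ref{up}(1) give, for every $\beta$,
\[
0\le1-\omega_N\le J^N(\EDF)+\beta_N+o(1)\le\Psi(-\beta-\theta)+o(1).
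\]
Letting $\beta\to-\iy$ shows that $\omega_N\to1$ and $J^N(\EDF)+\beta_N\to0$. The formula follows, because $\theta+\Psi(\beta_N+\theta)+\beta_N\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Part 3 follows from Proposition \ref{low} and Theorem \ref{T1}. For part 2, take $t_0=\sqrt N$ and $T\ge N^2$ with $\varrho\ge J^N(\EDF_{b_*})-1/N$, and combine Propositions \ref{low} and \ref{up}(2). This also shows that $V(N,\la)\to J_*(\beta)$ whenever $\beta_N\to\beta\in\R$.

To obtain uniformity in $\la$, we use
\begin{equation}\label{mono}
V(N,\la)\le V(N,\la')\le V(N,\la)+\la'-\la,\qquad\la\le\la' .
\end{equation}
For the first inequality, use $\xi$ to simulate additional customers arriving at rate $\la'-\la$, with their own patience and service times. Run a policy designed for rate $\la'$, and leave a server idle while it serves a simulated customer. For the second, retain each arrival with probability $\la/\la'$, run a policy designed for rate $\la$ on the retained customers, and let the others renege.

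Now take an arbitrary sequence $\la_N>0$, and pass to a subsequence along which $\beta_N$ converges in $[-\iy,\iy]$. Finite limits have been treated. If $\beta_N\to\iy$, then for every $\beta$ and large $N$, \eqref{mono} gives
\[
0\le V(N,\la_N)\le V(N,N-\beta)\to J_*(\beta).
\]
If $\beta_N\to-\iy$, it gives
\[
0\le V(N,\la_N)+\beta_N\le V(N,N-\beta)+\beta\to J_*(\beta)+\beta .
\]
In both cases \eqref{ends} shows that $V(N,\la_N)-J_*(\beta_N)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Part 3 follows from Proposition \ref{edf}(1) by a union bound.

For part 1, fix $\bar x\ge1$ and use setting (A) with $t_0=t_N$ and $T=N\bar x$. Call a process {\it negligible} if it tends to $0$ in probability, uniformly on $[0,\bar x]$. By Proposition \ref{up}(1), $\varrho$ is bounded, so $\hat R_{\bar x}$ is tight. By Lemma \ref{occ}, $\Av[\ind_{\{I\ge1\}}]\to0$.

\smallskip
\noindent{\bf Step 1: the free process.} Let $\hat I_x=N^{-1}\int_{t_N}^{t_N+Nx}I$ and
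\[
\hat M_x=\frac1N\Big(E_{t_N+Nx}-E_{t_N}-\la Nx+\sum_{t_N<\gamma_i\le t_N+Nx}(v_i-1)\Big).
\]
By the dynamics of $z$ and Lemma \ref{work}, the process
\begin{equation}\label{neg}
\hat Q_x-\hat Q_0-\hat M_x+\beta x-\hat I_x+\hat R_x
\end{equation}
is bounded in absolute value by $2\del$ plus a negligible process. It does not depend on $\del$, so it is negligible.

By (P1), $K_{t_N}$ is a stopping time of $(\calG_i)$. Hence $(v_{K_{t_N}+i})_{i\ge1}$ is an i.i.d.\ sequence, independent of $\hat Q_0$ and the arrival process together. The arrivals after $t_N$ are independent of $\hat Q_0$. From $K=E-Q-R$ we see that $N^{-2}(K_{t_N+Nx}-K_{t_N})-x$ is negligible. Donsker's theorem and a random time change give $(\hat Q_0,\hat M)\Rightarrow(Z_0,\sigma W)$, with $W$ independent of $Z_0$. Here the arrivals contribute variance $1$ and the services $\sigma^2-1$.

\smallskip
\noindent{\bf Step 2: blocked customers.} Let $Y_x$ count the blocked arrivals in $(t_N,t_N+Nx]$, and let the integrals below run over this interval. The martingale $Y_x-\int\mu$ has second moment $O(N^{5/4})$. The variable $\mu_t-S_t$ is $\calF_{t+h}$-measurable, is bounded by $CN^{1/4}$, and has mean zero given $\calF_t$. Hence
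\[
\E\Big(\int(\mu-S)\Big)^2\le CThN^{1/2}=o(N^2).
\]
By Lemma \ref{block} and $\Av[\ind_{\{I\ge1\}}]\to0$, we get $Y_x/N\to\theta x$ in probability. By monotonicity, $Y_x/N-\theta x$ is negligible.

Let $N\hat\Lambda_x$ count the losses in the same interval of customers that are neither blocked nor paired. A blocked customer is lost within time $h$ of its arrival. Together with \eqref{pair}, this shows that $\hat R_x-\theta x-\hat\Lambda_x$ is negligible.

\smallskip
\noindent{\bf Step 3: reflection.} By Steps 1 and 2,
\[
\hat Q=\hat X+\hat I-\hat\Lambda,\qquad\hat X\Rightarrow\big(Z_0+\sigma W_x-(\beta+\theta)x\big)_{x\le\bar x}.
\]
The process $\hat I$ increases only when $\hat Q=0$. By \eqref{cap} and Proposition \ref{edf}(2), there are $\del_N\to0$ such that, with probability tending to $1$, $\hat Q\le m+\del_N$ and $\hat\Lambda$ jumps only when $\hat Q_{x-}\ge m-\del_N$.

On this event let $x<x'$. Going back from $x'$ to the last zero of $\hat Q$ in $[x,x']$, if there is one, bounds $\hat Q_{x'}-\hat Q_x$ from above. Going back to the last jump of $\hat\Lambda$ bounds it from below. This yields
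\[
|\hat Q_{x'}-\hat Q_x|\le\osc_{[x,x']}\hat X+2\del_N+1/N .
\]
On an interval where the right side is less than $m/2$, at most one of $\hat I$ and $\hat\Lambda$ increases, for large $N$. Their increments there are thus bounded by $\osc\hat Q+\osc\hat X$. So $(\hat X,\hat Q,\hat I,\hat\Lambda)$ is tight with continuous limits. In any limit the second component lies in $[0,m]$, the third is constant on intervals where the second is positive, and the fourth is constant on intervals where the second is less than $m$. Uniqueness for \eqref{rbm} proves part 1.

\smallskip
For part 2, fix $x$ and apply part 1 from the times $t_N-Nx$, along subsequences on which the initial values converge in law. Every limit point of the laws of $Q_{t_N}/N$ is then the law of $Z_x$ for some initial law on $[0,m]$. The stated density is stationary for $Z$ \cite[Chapter 5]{Har}. Copies of $Z$ driven by the same $W$ stay ordered, and they have all merged once the copy started at $m$ hits $0$. So the law of $Z_x$ converges to the stationary law as $x\to\iy$, uniformly in the initial law. Since $x$ is arbitrary, part 2 follows.
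\end{proof}

\end{document}
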